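\documentclass[manuscript,nonacm]{acmart}
\usepackage{enumitem}
\newcommand{\myparagraph}[1]{\medskip{\noindent\bfseries\itshape{#1}.~}}
\newcommand{\op}[1]{\textbf{\textsc{#1}}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Parallel batch-dynamic biconnectivity and 2-edge connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamic biconnectivity and 2-edge connectivity data structures report whether two vertices of a changing graph can be separated by a single failure. Sequential solutions with polylogarithmic update time have been known since the 1990s. In the parallel batch-dynamic model, such bounds are known for connectivity and minimum spanning forests, but these two problems have remained open.

We solve both with polylogarithmic work per update and polylogarithmic span per batch. A batch of $k$ updates takes $O(k\log^5 n)$ expected amortized work for biconnectivity and $O(k\log^4 n)$ for 2-edge connectivity, and has $O(\log^3 n)$ span with high probability. The work matches the sequential algorithms of Holm, de Lichtenberg and Thorup, and the span matches that of batch-dynamic connectivity. The algorithm combines batch path decompositions on RC (rake-compress) trees with a new way to sparsify the edges outside a spanning forest.
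\end{abstract}

\maketitle

\section{Introduction}

In the dynamic biconnectivity problem, edges are inserted into and deleted from an undirected graph. A query asks whether two vertices lie on a common cycle, so that no single vertex or edge failure can separate them. The dynamic 2-edge connectivity problem considers only edge failures. After early work by Frederickson~\cite{Fre97} and by Henzinger and King~\cite{HK95}, Holm, de Lichtenberg and Thorup~\cite{HDT01} obtained $O(\log^4 n)$ amortized update time for 2-edge connectivity and $O(\log^5 n)$ for biconnectivity on graphs with $n$ vertices. Both bounds have since been reduced to $\log^2 n\cdot(\log\log n)^{O(1)}$~\cite{HRT18,HNRS25}. Meierhans, Probst Gutenberg and Yeh~\cite{MPY26} recently obtained polylogarithmic worst-case time for 2-edge connectivity.

All of these algorithms process one update at a time. In the parallel batch-dynamic model, $k$ updates arrive together. The goal is to process them with polylogarithmic work per update and with polylogarithmic span, however large $k$ is. Acar et al.~\cite{AABD19} achieved this for connectivity, and asked for corresponding algorithms for minimum spanning forests, 2-edge connectivity and biconnectivity. Tseng, Dhulipala and Shun~\cite{TDS22} handled minimum spanning forests with $O(\log^6 n)$ work per update. To our knowledge, no such algorithm is known for the other two problems. Applying the updates one by one takes $\Omega(k)$ span. Recomputing from scratch~\cite{TV85,DWGS23} takes $\Omega(n)$ work even for one update, as does the parallel dynamic algorithm of Liang, Brent and Shen~\cite{LBS01}.

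In this paper we prove the following.

\begin{theorem}\label{thm:main}
There is a Las Vegas data structure that maintains a graph on $n$ vertices, initially without edges, and supports the following operations:
\begin{itemize}[leftmargin=*]
\item A batch of $k$ edge insertions or deletions in $O(k\log^5 n)$ expected amortized work.
\item A batch of $k$ biconnectivity or 2-edge connectivity queries in $O(k\log^2 n)$ expected work.
\end{itemize}
If only 2-edge connectivity queries are needed, an update batch takes $O(k\log^4 n)$ expected amortized work. Every batch has $O(\log^3 n)$ span w.h.p. Initialization takes $O(n\log^2 n)$ work.
\end{theorem}

\noindent These work bounds equal those of~\cite{HDT01}. They do not reach the newer sequential bounds~\cite{HRT18,HNRS25}.

Our starting point is the approach to batch queries on RC-trees of Ikram, Brady, Anderson and Blelloch~\cite{IBAB25}. They ternarize the forest, break each path into a few cluster paths, and combine values maintained bottom-up with information from the ancestors of a cluster. Their queries aggregate weights. In Section~\ref{sec:turns} we use the same approach to test for cut vertices, given a stored family of tree paths that represents the cycles of the graph.

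The fundamental cycles cannot serve as this family, because one deleted tree edge may lie on almost all of them. In Section~\ref{sec:level} we replace a constant fraction of them by paths that overlap very little. We cut a compressed copy of the forest into subtrees and color the subtrees red and blue at random. Each replaced edge then has two detours, one red and one blue, and no vertex lies on both. The proportion of blue is itself random. This ensures that a deletion invalidates only $O(1)$ choices of detour in expectation. Section~\ref{sec:updates} applies this step $O(\log n)$ times.

Several ingredients come from earlier work. Partitioning a spanning tree into small subtrees is due to Frederickson~\cite{Fre85}. Testing a cut vertex through connectivity among its tree edges is standard~\cite{TV85,HDT01}. Periodically rebuilding $O(\log n)$ edge sets over compressed trees goes back to~\cite{HK01,HDT01}. We follow Meierhans and Probst Gutenberg~\cite{MP25} in alternating contraction with edge sparsification and sending all repairs to the smallest level. Vertex sampling has been used to tolerate vertex failures~\cite{DK11}, and Lemma~\ref{lem:russo} is a discrete form of Russo's formula~\cite{Rus81}.

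\section{Background}

\subsection{Model and Cost Measures}

\myparagraph{Work and span}
We use the CRCW PRAM with work-span analysis~\cite{JaJa92}. The sequence of operations is fixed independently of the algorithm's coins. Since the answers to queries depend only on the graph, this also covers a user who sees the answers. Every randomized subroutine has its own coins. We break ties by vertex and edge names, so that the input to a subroutine never depends on its own coins.

We assume a known bound $N=n^{O(1)}$ on the number of vertices plus edges. Setting up all the structures below takes $O(N\log^2 n)$ work. To remove the assumption, start with $N=2n$. Whenever the bound is exceeded, restart with $N$ equal to twice the current size and insert all edges as one batch. This changes the amortized bounds by a constant factor.

\myparagraph{Parallel primitives}
On inputs of size $s$, sorting, random permutations, preorder numbering, lowest common ancestors (LCAs) and static connectivity take $O(s\log n)$ work and $O(\log n)$ span~\cite{JaJa92}. An ordered dictionary supports $s$ insertions, deletions or neighbor searches in $O(s\log n)$ work and $O(\log^2 n)$ span~\cite{BFS16}.

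\subsection{Dynamic Forests}

\myparagraph{RC-trees}
An RC-tree is a hierarchy of connected \emph{clusters} of a bounded-degree forest. A cluster meets the rest of the forest only through its at most two \emph{boundary vertices}. A cluster with two is \emph{binary}, and the path between them is its \emph{cluster path}. A binary cluster is either a single edge or has exactly two binary children, whose cluster paths concatenate to its own. Forests of unbounded degree are first \emph{ternarized}. Each vertex becomes a chain of nodes, which it \emph{owns}, and each \emph{real} edge joins nodes of two chains.

\begin{theorem}[RC-trees~\cite{AABDW20,AB24,ABT20,IBAB25}]\label{thm:rc}
A forest with $n^{O(1)}$ vertices can be kept ternarized in an RC-tree of height $O(\log n)$ with the following properties.
\begin{enumerate}[leftmargin=*]
\item A batch of $k$ links or cuts takes $O(k\log n)$ expected work and $O(\log^2 n)$ span w.h.p. It visits every cluster whose subtree changes, and there are $O(k\log n)$ of these.
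\item Every path is a concatenation of $O(\log n)$ cluster paths, which can be found in $O(\log n)$ work.
\item The compressed path forest of $k$ marked nodes can be found in $O(k\log n)$ work and $O(\log n)$ span. It is obtained from the union of all paths between marked nodes by splicing out the unmarked nodes of degree two.
\end{enumerate}
\end{theorem}

\myparagraph{Spanning forests}
We also use batch-dynamic connectivity as a black box. Parallel edges are handled with counters.

\begin{theorem}[Batch-dynamic connectivity~\cite{AABD19}]\label{thm:conn}
A spanning forest of a graph with $n^{O(1)}$ vertices can be maintained under batches of $k$ insertions or deletions in $O(k\log^2 n)$ expected amortized work and $O(\log^3 n)$ span w.h.p. Changes to the forest are reported, and an edge leaves the forest only when it is deleted. A batch of $k$ connectivity queries takes $O(k\log n)$ expected work and $O(\log n)$ span w.h.p.
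\end{theorem}

\subsection{Ports and Turns}

Let $G=(V,E)$ be the input graph, and let $F$ be a spanning forest maintained by Theorem~\ref{thm:conn}. We subdivide each edge $uv$ into a path $u,x,y,v$. We call $x$ and $y$ the \emph{ports} of the edge, call $ux$ and $yv$ its \emph{spokes}, and identify the edge with $xy$. Let $T$ be the forest consisting of all spokes and the edges of $F$.

A port of a non-forest edge is \emph{free}, and is a leaf of $T$. Every other vertex of $T$ is a \emph{site}. A \emph{chord} is any edge between two free ports in the same tree of $T$, whether or not it belongs to $G$. The \emph{path} of a chord is the path in $T$ between its ends.

Let $u,v\in V$ be distinct and connected. By Menger's theorem, they are biconnected if and only if no interior vertex of their path in $T$ separates them in the subdivided graph. They are 2-edge connected if and only if no port on that path separates them. All of these vertices are sites.

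\begin{definition}[Turns]
A \emph{turn} at $z$ is a pair of edges of $T$ incident to $z$. Given a set of \emph{used} turns, a turn $\{e,e'\}$ at $z$ is \emph{safe} if there are edges $e=e_0,\dots,e_r=e'$ at $z$ such that every turn $\{e_{i-1},e_i\}$ is used.
\end{definition}

\begin{lemma}\label{lem:turn}
Let $W$ be a set of chords, and let the used turns be the turns on their paths. Let $z$ be an interior vertex of the path in $T$ from $u$ to $v$. Then $u$ and $v$ are connected in $(T\cup W)-z$ if and only if the turn of this path at $z$ is safe.
\end{lemma}

\begin{proof}
Deleting $z$ breaks its tree into one component for each edge at $z$. No chord ends at $z$. A chord joins the components of $e$ and $e'$ exactly when its path makes the turn $\{e,e'\}$.
\end{proof}

\section{Batch Turn Queries on RC-Trees}\label{sec:turns}

In this section we maintain a family of paths in $T$ and decide which turns are safe. A stored path may make many turns, so most of them must be represented implicitly.

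\subsection{Pieces}

The real edges on a cluster path form a path in $T$. If it is nonempty, we call it a \emph{piece}. Pieces inherit the parent relation between binary clusters.

\begin{lemma}[Properties of pieces]\label{lem:pieces}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item Every edge of $T$ is a piece. Every other piece has one or two children and is their concatenation. A piece has $O(\log n)$ ancestors.
\item Call the common vertex of two siblings the \emph{junction} of their parent. Each vertex $z$ is the junction of at most one piece $J(z)$.
\item Every path in $T$ can be split into $O(\log n)$ pieces in $O(\log n)$ work.
\item A batch of $k$ links or cuts removes and creates $O(k\log n)$ pieces. The parent of a removed piece is removed, and an edge is removed only if it is cut.
\end{enumerate}
\end{lemma}

\noindent The proof is in the supplementary material. If $J(z)$ exists, we call its turn at $z$ the \emph{inner turn} of $z$. Any turn that lies inside a piece is an inner turn, as we see by descending to the lowest piece that contains both of its edges. So even a vertex of high degree has only one turn that can be hidden inside a piece.

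\subsection{Storing Paths and Answering Queries}

The \emph{turn structure} stores \emph{active paths}, \emph{single turns}, and \emph{guard paths}. A turn is used if it lies on an active path or is stored as a single turn. Guard paths serve only to detect changes to $T$.

\begin{itemize}[leftmargin=*]
\item \op{BatchStore} and \op{BatchErase} add and remove paths and single turns. A new path is given by its endpoints.
\item \op{BatchLink} and \op{BatchCut} change $T$. An edge that is cut must not belong to a stored path or turn.
\item \op{BatchGuards}$(\{e_1,\dots,e_k\})$ lists the guard paths through each $e_i$.
\item \op{BatchSafe}$(\{(u_1,v_1),\dots,(u_k,v_k)\})$ reports, for each $i$, whether all turns on the path from $u_i$ to $v_i$ are safe, and whether all its turns at ports are safe.
\end{itemize}

\begin{theorem}[Batch turn queries]\label{thm:turns}
Suppose that every edge of $T$ always lies on $O(\log n)$ stored paths. Then each batch operation has $O(\log^3 n)$ span w.h.p., and the expected amortized work is
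\begin{itemize}[leftmargin=*]
\item $O(\log^3 n)$ to store and later erase a path,
\item $O(\log^2 n)$ to store and later erase a single turn, and
\item $O(\log^4 n)$ per link or cut.
\end{itemize}
A query of either kind takes $O(\log^2 n)$ expected work. If only turns at ports are queried, each of the three update bounds drops by a factor of $\log n$.
\end{theorem}

\begin{proof}
We keep each stored path as a concatenation of pieces, called its \emph{fragments}. Each piece records the paths of which it is a fragment. A turn is \emph{explicit} if it is a stored single turn or lies between consecutive fragments of an active path.

Let $\Lambda$ be the graph with a node for each pair $(z,e)$, where $e$ is an edge at $z$, and with an edge for each explicit turn. We maintain $\Lambda$ by Theorem~\ref{thm:conn}. Call a piece \emph{covered} if it or one of its ancestors is a fragment of an active path. The used turns at $z$ are then the explicit turns at $z$, together with the inner turn of $z$ if $J(z)$ is covered.

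\emph{Bottom-up values.} Each piece $X$ stores a bit $\mathit{good}(X)$, which is true for single edges. For any other piece it is true in two cases:
\begin{enumerate}[leftmargin=*]
\item $X$ is a fragment of an active path, or
\item all children of $X$ are good and, if there are two, the two edges of the turn between them are connected in $\Lambda$.
\end{enumerate}
We claim that all turns of $X$ are safe if and only if $X$ is covered or good. If $X$ is covered, all its turns are used. Otherwise, all used turns at its junction are explicit, so its turn there is safe exactly when the two edges are connected in $\Lambda$. Moreover, a child of $X$ is then covered only if it is itself an active fragment, in which case it is good. The claim follows by induction. A second bit, defined in the same way but omitting the test at junctions in $V$, handles turns at ports.

\emph{Queries.} Split the query path into $O(\log n)$ pieces. For each one, inspect its ancestors to see whether it is covered, and apply the claim. For a turn at a vertex $z$ between two consecutive pieces, first check whether $J(z)$ is covered. At most five connectivity queries in $\Lambda$ then tell whether the turn is safe, either directly or by way of the inner turn. This takes $O(\log^2 n)$ work in total. The guard paths through an edge are recorded at the edge and its ancestors, and there are $O(\log n)$ of them.

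\emph{Updates.} Storing a path creates $O(\log n)$ fragments and explicit turns. For a batch of $k$ links or cuts, we first update the RC-tree, retaining the removed pieces. Working top-down, we replace every fragment that is a removed piece by its children. For active paths, the turn between the two children becomes explicit. The process ends at surviving pieces, because no stored path contains a cut edge. Each of the $O(k\log n)$ removed pieces lies on $O(\log n)$ stored paths, so $O(k\log^2 n)$ fragments and explicit turns are created.

After any update we apply all changes to $\Lambda$, and repeat the connectivity test for every new piece. By Lemma~\ref{lem:pieces}(2), a change to $\Lambda$ at $z$ affects only the test for $J(z)$, which we also repeat. We then recompute the bits of all affected pieces and their ancestors, bottom-up.

Each fragment or explicit turn is created once and removed once, and costs $O(\log^2 n)$ amortized work in all. This gives the work bounds. An operation uses $O(1)$ batches on $\Lambda$ and on dictionaries, and $O(1)$ sweeps of $O(\log n)$ rounds each. This gives the span.

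Finally, a port has at most one turn. If only ports are queried, a counter at each port replaces $\Lambda$, and each fragment or explicit turn costs $O(\log n)$.
\end{proof}

\section{Sparsifying the non-forest edges}\label{sec:level}

A \emph{level} is built from a set $A$ of $m$ non-forest edges. It \emph{drops} at least $m/8$ of them and stores paths in their place. It \emph{keeps} the rest, which become the responsibility of later levels. As the graph changes, edges are removed from the level but never added. The edges that remain, and their ports, are \emph{live}.

\subsection{Parts and Branches}

Fix $\kappa=96$. We first divide the relevant portion of $T$ into subtrees.

\begin{lemma}[Partition]\label{lem:parts}
In $O(m\log n)$ work and $O(\log^2 n)$ span we can find vertex-disjoint subtrees of $T$, called \emph{parts}, that contain all ports of $A$. Each part has a \emph{center} in $V$. A \emph{branch} is a component of a part minus its center, together with the edge that joins it to the center. The following hold.
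\begin{enumerate}[leftmargin=*]
\item Each branch contains fewer than $2\kappa$ ports of $A$.
\item At most $4m/\kappa$ parts are incident to an edge of $A$ that joins two different parts.
\item The branches are given as unions of $O(m)$ edge-disjoint paths in total. Each path ends at vertices of $V$ or ports of $A$.
\end{enumerate}
\end{lemma}

\noindent The proof, which uses the compressed path forest, is in the supplementary material. A part may have many branches, since its center may have high degree. The paths in (3) are the guard paths of the level.

An edge of $A$ is \emph{internal} if its ports lie in the same part, and is a \emph{cross edge} otherwise. Let $\Gamma$ be the multigraph of live cross edges, on the $h\le 4m/\kappa$ parts that initially have a cross edge.

\subsection{Coloring the Parts}

Order these $h$ parts uniformly at random, and choose $t$ uniformly from $\{0,\dots,h\}$. Color the first $t$ parts blue and the others red. The distribution is symmetric in the two colors. Two given parts receive different colors with probability
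\[
\frac1{h+1}\sum_{t=0}^h\frac{2t(h-t)}{h(h-1)}=\frac13 .
\]

A \emph{region} is a connected component of the monochromatic edges of $\Gamma$. We divide the ports of live bichromatic edges into \emph{classes}. Two such ports are in the same class if they lie in the same part and the opposite ports of their edges lie in the same region. As edges are removed, classes can only shrink or split. The next two lemmas show that there are few classes and that they rarely split.

\begin{lemma}\label{lem:russo}
Let $B$ be the set of blue parts, and let $U$ be the set of all $h$ parts. For every nondecreasing function $\varphi$ on subsets of $U$,
\[
\Ex\sum_{C\notin B}\bigl(\varphi(B\cup\{C\})-\varphi(B)\bigr)\le\varphi(U)-\varphi(\emptyset).
\]
\end{lemma}

\begin{proof}
Let $B_t$ consist of the first $t$ parts. Given $B_t$, the next part is uniform among the other $h-t$. The left side therefore equals
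\[
\sum_{t=0}^{h-1}\frac{h-t}{h+1}\,\Ex\bigl[\varphi(B_{t+1})-\varphi(B_t)\bigr].
\]
Each difference is nonnegative and each coefficient is at most one. With the coefficients replaced by one, the sum telescopes.
\end{proof}

\begin{lemma}[Classes]\label{lem:classes}
Fix a set of live edges, independently of the coloring.
\begin{enumerate}[leftmargin=*]
\item The expected number of classes is at most $2h$.
\item Removing a fixed edge $g$ splits at most $2$ classes in expectation, each into two.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it suffices to prove half of each bound for the classes in red parts.

For (1), let $\varphi(S)$ be the number of edges in a spanning forest of $\Gamma[S]$. For a red part $C$, the difference $\varphi(B\cup\{C\})-\varphi(B)$ is the number of blue regions adjacent to $C$. This is the number of classes in $C$. Apply Lemma~\ref{lem:russo}, using $\varphi(U)\le h$.

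For (2), we may assume that $g$ joins different parts $C_1$ and $C_2$. Let $\varphi(S)=1$ if they are connected in $(\Gamma-g)[S\cup\{C_1,C_2\}]$, and let $\varphi(S)=0$ otherwise. A class in a red part $C$ splits only if removing $g$ splits a blue region in two and $C$ has live edges to both sides. In that case exactly one class of $C$ splits, $\varphi(B)=0$, and $\varphi(B\cup\{C\})=1$. By Lemma~\ref{lem:russo}, the expected number of such parts is at most one.
\end{proof}

\myparagraph{Kept edges}
Every class has one \emph{representative} port. The level keeps all monochromatic cross edges and all edges that have a representative port. It drops the other edges. The expected number of kept edges is at most
\[
\tfrac23m+2h\le\tfrac23m+\tfrac{8}{96}m=\tfrac34m .
\]
By Markov's inequality, at most $7m/8$ edges are kept with probability at least $1/7$. We repeat the coloring until this happens. Conditioning on success increases the expectation of any nonnegative quantity by a factor of at most $7$.

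\subsection{Replacing the Dropped Edges}

A \emph{group} is the nonempty intersection of a class with a branch. Its \emph{leader} is its port with the smallest name. The groups of a class are ordered by the names of their branches. The level defines a set $W$ of chords, consisting of
\begin{enumerate}[leftmargin=*]
\item every live internal edge,
\item a chord from the leader of each group to every other port of that group, and
\item a chord between the leaders of every two consecutive groups of a class.
\end{enumerate}
The chords of types (2) and (3) connect all ports of a class to one another.

We store the paths of the chords of types (1) and (2) as active paths. A chord of type (3) passes through a center, and we store it in three portions. For each class with at least two groups, we store the path from each leader to the center as an active path. We also store one single turn at the center for every two consecutive groups. The used turns are then exactly the turns on the paths of $W$.

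A stored active path uses an edge of a branch only if it ends at a port of that branch. Each edge of $T$ therefore lies on $O(\kappa)=O(1)$ stored paths of the level.

The update procedure below ensures that live edges are non-forest edges of $G$, and that the branch of every live port is still present in $T$. Under these conditions, $W$ is an exact substitute for the dropped edges.

\begin{theorem}[Equivalence]\label{thm:equiv}
Let $K$ and $D$ be the sets of live kept and live dropped edges. For every site $z$, the graphs $(T\cup K\cup D)-z$ and $(T\cup K\cup W)-z$ have the same connected components.
\end{theorem}

\begin{proof}
Call a walk \emph{blue} if all its sites lie in blue parts, and define \emph{red} walks similarly. Parts are vertex-disjoint. So if two vertices are joined by both a red walk and a blue walk, one of the walks avoids $z$.

Any two live ports in the same blue region are joined by a blue walk in $T\cup K$. The walk moves within a part along the branches of live ports, and between parts along monochromatic edges, which are kept. The same holds for red regions.

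Internal edges belong to both $D$ and $W$. Let $xy$ be any other edge of $D$, with $x$ in a red part and $y$ in a blue part. Let $x'$ be the representative of the class of $x$, and let $x'y'\in K$ be its edge. Walk from $x$ to $x'$ along chords of $W$, which visits no sites. Then cross to $y'$, which lies in the same region as $y$, and follow a blue walk to $y$. This is a blue walk from $x$ to $y$ in $T\cup K\cup W$. Using the class of $y$ instead gives a red walk. Hence $x$ and $y$ are connected in $(T\cup K\cup W)-z$.

Conversely, let $xx'$ be a chord of type (2) or (3), say in a red part. Its path in $T$ is a red walk. Let $xy$ and $x'y'$ be the edges of $K\cup D$ at these ports. Since $y$ and $y'$ lie in the same blue region, these two edges extend a blue walk from $y$ to $y'$ into a blue walk from $x$ to $x'$. Hence $x$ and $x'$ are connected in $(T\cup K\cup D)-z$.
\end{proof}

\subsection{Maintaining a Level}\label{sec:maintain}

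A spoke becomes \emph{dirty} when its edge is deleted from $G$ or changes from a non-forest edge to a forest edge. A batch of $k$ updates makes at most $4k$ spokes dirty. Before $T$ is changed, each level performs four steps.

\begin{enumerate}[leftmargin=*]
\item \textbf{Remove edges.} Use \op{BatchGuards} to find the branches that contain a dirty spoke. Erase the guard paths of these branches, and remove from the level every edge that has a port in one of them.
\item \textbf{Update the classes.} Find the new regions, and update the classes and groups.
\item \textbf{Choose representatives.} In every class that has no representative, choose the port with the smallest name and keep its edge. A kept edge is never dropped again by this level.
\item \textbf{Update the stored paths.} Erase and store paths and single turns so that they describe the new set $W$.
\end{enumerate}

By Lemma~\ref{lem:parts}(3), a branch that contains a forest edge also contains its spokes. Thus no surviving branch contains an edge that is about to be cut. An edge of $A$ that is deleted or enters $F$ is removed in step 1. The conditions of Theorem~\ref{thm:equiv} therefore continue to hold.

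We say that the level \emph{releases} a dropped edge if it removes or begins to keep that edge, and the edge is still a non-forest edge of $G$.

\myparagraph{Finding the new classes}
One instance of Theorem~\ref{thm:conn} holds the monochromatic edges of all levels. We also keep its spanning forest in an RC-tree. The \emph{weight} of a part is one plus its initial number of ports. With weights and sizes stored on the clusters, we can find the weight of a region in $O(\log n)$ work, and list its parts by traversing its clusters.

Every part carries the label of its region. After step 1, we examine the regions that contain an endpoint of a removed edge. Such a region retains its label if it has more than half the weight of the old region containing it. Otherwise all its parts get a new label. As in~\cite{ES81}, each part is relabeled $O(\log n)$ times.

The ports of live bichromatic edges are held in a dictionary, ordered by part, label of the opposite region, branch, and name. Classes and groups are intervals in this order. Representatives are also indexed by class. When a part is relabeled, we scan its ports and move the entries of the opposite ports. Every class, group or pair of consecutive groups that changes is found at or next to an inserted or deleted entry.

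\begin{theorem}[Cost of a level]\label{thm:level}
Consider a level built from $m$ edges.
\begin{enumerate}[leftmargin=*]
\item Over its lifetime it stores $O(m)$ paths and $O(m\log n)$ single turns. It takes $O(m\log^2 n)$ expected amortized work outside the turn structure.
\item In any given later batch of $k$ updates, it releases $O(k)$ edges in expectation.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), the partition and each attempt at coloring take $O(m\log n)$ work, and the expected number of attempts is at most $7$. Each monochromatic edge is inserted into and deleted from the connectivity structure once. Relabeling moves $O(m\log n)$ dictionary entries in total. Each insertion or deletion of an entry takes $O(\log n)$ work and changes $O(1)$ single turns.

Guard paths and internal edges are stored once. The groups within a branch can only shrink or split, so they change $O(\kappa)$ times in total. Each such change replaces $O(\kappa)$ active paths. A change of label alone replaces none. The only other event that affects active paths is that a group becomes the sole group of its class. This happens at most once for each group, and erases one path. The total is $O(m)$ paths.

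For (2), each dirty spoke lies in at most one branch, so step 1 removes $r\le8\kappa k$ edges. Condition on the coins used to maintain $F$ and on all coins used before this level was colored. This fixes the parts. It also fixes which edges are removed in every batch, since that depends only on the parts and the dirty spokes. In particular, the removals are independent of the coloring.

Imagine removing the $r$ edges one at a time. By Lemma~\ref{lem:classes}(2), at most $7\cdot2r$ splits occur in expectation, where the factor $7$ accounts for repeating the coloring. A class without a representative arises only from a split or from the removal of a representative, and at most $2r$ representatives are removed. Step 3 therefore releases at most $16r$ edges in expectation, and step 1 releases at most $r$.
\end{proof}

\section{Batch updates}\label{sec:updates}

\subsection{The Algorithm}

We keep a sequence of levels, divided into \emph{tiers} numbered $L,L-1,\dots,0$ in that order, where $L=\lceil\log_2N\rceil$. When levels are built, the edges kept by one level are the input of the next.

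Each tier other than tier $0$ has $11$ levels, which may be empty. Since $(7/8)^{11}<1/4$, such a tier passes on at most a quarter of its input. Tier $0$ has as many levels as are needed to drop all remaining edges. There are $O(\log n)$ levels in total. They share one turn structure, so the hypothesis of Theorem~\ref{thm:turns} holds.

Let $\tau$ be the number of edge updates processed so far. A batch of $k$ updates is handled as follows.

\begin{enumerate}[leftmargin=*]
\item Update $F$ and find the dirty spokes.
\item Run the procedure of Section~\ref{sec:maintain} on all levels in parallel. Call the released edges and the newly inserted non-forest edges \emph{pending}.
\item Apply the $O(k)$ cuts and links to $T$.
\item Let $j\le L$ be the largest integer such that $(\tau,\tau+k]$ contains a multiple of $2^j$. Discard tiers $j,\dots,0$, erasing their paths and turns. Rebuild them, taking as input the pending edges and the live edges that they had dropped.
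\end{enumerate}

To answer a query $(u,v)$, we check that $u$ and $v$ are connected in $F$ and then call \op{BatchSafe}. We use all turns for biconnectivity, and the turns at ports for 2-edge connectivity.

\subsection{Correctness}

\begin{lemma}\label{lem:inv}
After each batch, every non-forest edge is a live dropped edge of exactly one level. Every live kept edge of a level is dropped by a later level.
\end{lemma}

\begin{proof}
An edge never leaves $F$ unless it is deleted. So after step 3, the pending edges are exactly the non-forest edges that no level drops. Step 4 assigns these edges, and those of the discarded levels, to exactly one new level each.

For the second claim, a kept edge was not dropped by any earlier level when its level was built. An earlier level can begin to drop an edge only by being rebuilt, which discards all later levels.
\end{proof}

\begin{theorem}\label{thm:correct}
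All queries are answered correctly.
\end{theorem}

\begin{proof}
Number the levels $1,\dots,\ell$ in order, and let $K_i,D_i,W_i$ be their sets of kept edges, dropped edges and chords. Define
\[
H_i=T\cup W_1\cup\dots\cup W_i\cup D_{i+1}\cup\dots\cup D_\ell .
\]
By Lemma~\ref{lem:inv}, $H_0$ is the subdivided input graph, and $K_i$ is contained in both $H_{i-1}$ and $H_i$. Theorem~\ref{thm:equiv} remains true if the same edges are added to both of its graphs. Hence $H_{i-1}-z$ and $H_i-z$ have the same components for every site $z$.

It follows that a site separates $u$ from $v$ in $H_0$ exactly when it does so in $H_\ell=T\cup\bigcup_iW_i$. By Lemma~\ref{lem:turn}, this is what \op{BatchSafe} tests.
\end{proof}

\subsection{Work and Span}

The times at which tiers are rebuilt depend only on the batch sizes, so the lifetime of a level is independent of its coloring. By Theorem~\ref{thm:level}(2), there is a constant $c\ge1$ such that a batch of $k$ updates makes at most $ck\log n$ edges pending in expectation.

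\begin{lemma}\label{lem:size}
At each rebuild of tier $j$, the expected size of its input is at most $4c\,2^j\log n$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. The input of tier $L$ has at most $N\le2^L$ edges.

For $j<L$, consider the most recent rebuild of tier $j+1$, which may belong to the current batch. If there was none, use the initial empty state. Every edge in the input of tier $j$ was either passed on by that rebuild or has become pending since. Fewer than $2^{j+1}$ updates have arrived in the batches after that rebuild, including the current one, since otherwise tier $j+1$ would have been rebuilt again. The expected size of the input is therefore at most
\[
\tfrac14\cdot4c\,2^{j+1}\log n+c\,2^{j+1}\log n=4c\,2^j\log n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness is Theorem~\ref{thm:correct}, and the query bound follows from Theorems~\ref{thm:conn} and~\ref{thm:turns}.

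\emph{Work.} During $\tau$ updates, tier $j$ is rebuilt at most $\tau/2^j$ times. The input sizes of the levels within a tier decrease geometrically. By Lemma~\ref{lem:size}, the expected total input size of all levels ever built is
\[
\sum_{j=0}^{L}\frac{\tau}{2^j}\cdot O(2^j\log n)=O(\tau\log^2n).
\]
By Theorem~\ref{thm:level}(1), each input edge accounts for $O(1)$ stored paths, $O(\log n)$ single turns and $O(\log^2n)$ other work. By Theorem~\ref{thm:turns}, this is $O(\log^3n)$ work per input edge, and so $O(\tau\log^5n)$ in total. Maintaining $F$, finding the guard paths through dirty spokes, and changing $T$ add $O(\tau\log^4n)$.

If only turns at ports are queried, the work per input edge is $O(\log^2n)$, and the total is $O(\tau\log^4n)$.

\emph{Span.} Steps 1--3 use $O(1)$ batches on each shared structure and dictionary, so they have $O(\log^3n)$ span w.h.p. Step 4 builds $O(\log n)$ levels in sequence. Each attempt at coloring succeeds with probability at least $1/7$, so there are $O(\log n)$ attempts in total w.h.p. Each partition and each attempt has $O(\log^2n)$ span. The paths, turns and monochromatic edges of all new levels are inserted together at the end, in $O(\log^3n)$ span w.h.p.
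\end{proof}

\section{Conclusion}

We have shown that biconnectivity and 2-edge connectivity can be maintained under batches of updates with polylogarithmic work per update and $O(\log^3n)$ span. The algorithm needs only RC-trees and batch-dynamic connectivity as dynamic graph subroutines.

Our work bounds exceed the best sequential bounds by roughly $\log^3n$ for biconnectivity and $\log^2n$ for 2-edge connectivity, and closing these gaps remains open. The bounds are also randomized and amortized. We have not implemented the algorithm or tried to optimize its constants.

\begin{thebibliography}{99}
\bibitem{AABD19} U. A. Acar, D. Anderson, G. E. Blelloch, and L. Dhulipala. Parallel batch-dynamic graph connectivity. SPAA 2019.
\bibitem{AABDW20} U. A. Acar, D. Anderson, G. E. Blelloch, L. Dhulipala, and S. Westrick. Parallel batch-dynamic trees via change propagation. ESA 2020.
\bibitem{AB24} D. Anderson and G. E. Blelloch. Deterministic and low-span work-efficient parallel batch-dynamic trees. SPAA 2024.
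\bibitem{ABT20} D. Anderson, G. E. Blelloch, and K. Tangwongsan. Work-efficient batch-incremental minimum spanning trees with applications to the sliding-window model. SPAA 2020.
\bibitem{BFS16} G. E. Blelloch, D. Ferizovic, and Y. Sun. Just join for parallel ordered sets. SPAA 2016.
\bibitem{DK11} M. Dinitz and R. Krauthgamer. Fault-tolerant spanners: better and simpler. PODC 2011.
\bibitem{DWGS23} X. Dong, L. Wang, Y. Gu, and Y. Sun. Provably fast and space-efficient parallel biconnectivity. PPoPP 2023.
\bibitem{ES81} S. Even and Y. Shiloach. An on-line edge-deletion problem. J. ACM, 1981.
\bibitem{Fre85} G. N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. SIAM J. Comput., 1985.
\bibitem{Fre97} G. N. Frederickson. Ambivalent data structures for dynamic 2-edge-connectivity and $k$ smallest spanning trees. SIAM J. Comput., 1997.
\bibitem{HK95} M. R. Henzinger and V. King. Fully dynamic biconnectivity and transitive closure. FOCS 1995.
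\bibitem{HK01} M. R. Henzinger and V. King. Maintaining minimum spanning forests in dynamic graphs. SIAM J. Comput., 2001.
\bibitem{HDT01} J. Holm, K. de Lichtenberg, and M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. J. ACM, 2001.
\bibitem{HNRS25} J. Holm, W. Nadara, E. Rotenberg, and M. Soko{\l}owski. Fully dynamic biconnectivity in $\tilde O(\log^2n)$ time. STOC 2025.
\bibitem{HRT18} J. Holm, E. Rotenberg, and M. Thorup. Dynamic bridge-finding in $\tilde O(\log^2n)$ amortized time. SODA 2018.
\bibitem{IBAB25} H. Ikram, A. Brady, D. Anderson, and G. Blelloch. Parallel batch queries on dynamic trees: algorithms and experiments. arXiv:2506.16477, 2025.
\bibitem{JaJa92} J. J\'aJ\'a. \emph{An Introduction to Parallel Algorithms}. Addison-Wesley, 1992.
\bibitem{LBS01} W. Liang, R. P. Brent, and H. Shen. Fully dynamic maintenance of $k$-connectivity in parallel. IEEE Trans. Parallel Distrib. Syst., 2001.
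\bibitem{MP25} S. Meierhans and M. Probst Gutenberg. Dynamic connectivity with expected polylogarithmic worst-case update time. arXiv:2510.08297, 2025.
\bibitem{MPY26} S. Meierhans, M. Probst Gutenberg, and Y.-C. Yeh. Dynamic connectivity, minimum spanning tree, and 2-edge connectivity with polylogarithmic worst-case update time. arXiv:2610.00491, 2026.
\bibitem{Rus81} L. Russo. On the critical percolation probabilities. Z. Wahrsch. Verw. Gebiete, 1981.
\bibitem{TV85} R. E. Tarjan and U. Vishkin. An efficient parallel biconnectivity algorithm. SIAM J. Comput., 1985.
\bibitem{TDS22} T. Tseng, L. Dhulipala, and J. Shun. Parallel batch-dynamic minimum spanning forest and the efficiency of dynamic agglomerative graph clustering. SPAA 2022.
\end{thebibliography}

\appendix
\section*{Supplementary Material}

\section{Pieces and Parts: Additional Details}

\subsection{Properties of Pieces}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
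Contracting the chains of the ternarized forest gives $T$. Hence the real edges on a path form a path in $T$, and concatenations are preserved. Properties (1), (3) and (4) now follow from Theorem~\ref{thm:rc} by discarding the binary clusters whose cluster paths have no real edge. We identify the piece of a single real edge with that edge, and regard any other piece as removed when the subtree of its cluster changes.

For (2), suppose that $z$ is the junction of the piece of a cluster $X$. The cluster path of $X$ enters and leaves the chain of $z$ through real edges. This chain contains neither boundary vertex of $X$ and is connected, so it lies entirely inside $X$.

Suppose that $z$ is also the junction for another cluster $X'$. Both clusters contain the chain, so they are nested, and we may assume that $X'$ is a proper ancestor of $X$. The cluster path of $X'$ visits the chain, so it enters and leaves $X$ through the two boundary vertices of $X$. It therefore contains the cluster path of $X$. The child of $X'$ that contains $X$ is then one of its binary children, and the piece of this child contains both real edges of the path at $z$. This contradicts $z$ being the junction for $X'$.
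\end{proof}

\subsection{Constructing the Parts}

\begin{proof}[Proof of Lemma~\ref{lem:parts}]
Mark the ports of $A$ and their neighbors in $V$. Compute the compressed path forest of the corresponding nodes, and contract every edge whose ends have the same owner. The result is a forest $S$ with $O(m)$ vertices. They are the marked vertices and the vertices at which the paths between them branch. The edges of $S$ stand for internally disjoint paths in $T$. Ports of forest edges have degree two and are unmarked, so every vertex of $S$ is in $V$ or is a port of $A$.

Root each tree of $S$ at a vertex of $V$. Number its ports in preorder, and \emph{sample} every $\kappa$-th one. The centers are the root, the parents of the sampled ports, and the LCAs of those parents that are consecutive in preorder. This set is closed under LCAs and is contained in $V$. A tree with $s\ge1$ samples has at most $2s$ centers.

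Delete the edge of $S$ above each center. The remaining components, with their edges expanded into paths of $T$, are the parts. The remaining edges of $S$ give the paths in (3).

For (1), consider a branch, and let $v$ be its highest vertex in $S$. If there is no center below $v$, the branch consists of the subtree of $v$. Otherwise, the LCA of all centers below $v$ is a center $c\ne v$, and the branch consists of the subtree of $v$ without the subtree of $c$. In both cases its ports form at most two intervals in preorder. The parent of a sampled port is a center, so a branch that contains a sampled port contains no other port. In any other branch, each interval has fewer than $\kappa$ ports.

For (2), both ports of an edge of $A$ lie in the same tree of $S$. A tree without samples is a single part and has no cross edges. The other trees have at most $2m/\kappa$ samples in total, and hence at most $4m/\kappa$ parts.

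The construction uses Theorem~\ref{thm:rc}(3) once, followed by a constant number of standard primitives on $S$. This gives the stated work and span.
\end{proof}

\end{document}
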